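\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Aa}{\mathbb A}
\newcommand{\BB}{\mathbf B}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{\bf The $p$-Laplacian Evolution System.\\ Fundamental Solution and Exact Rates of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider vector-valued solutions of the parabolic $p$-Laplacian system in the whole space, without any sign condition. For all $p>2N/(N+1)$ we show that the fundamental solution is unique, that it is a Barenblatt solution times a constant vector, and that it attracts every finite-mass solution. For all $p>2$, and in an explicit interval of fast diffusion, we determine exactly which rates of convergence occur below a threshold set by the decay of the data. The solution aligns with its mass vector at an anomalous rate, given by a quadratic equation. In the fast case this rate is strictly slower than the rate of the scalar equation.
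\end{abstract}

\section{Introduction}

This paper describes the large time behaviour of finite-mass solutions of the $p$-Laplacian system
\begin{equation}\label{PLS}
u_t=\dv\big(|Du|^{p-2}Du\big),\qquad u:\R^N\times(0,\infty)\to\R^m,
\end{equation}
where $|Du|$ is the Euclidean norm of the Jacobian matrix. This is the model case of the regularity theory for degenerate and singular parabolic systems \cite{DF,DiB}.

For $m=1$, a classical theorem of Kamin and V\'azquez \cite{KV} says that the Barenblatt solution is the only nonnegative fundamental solution and attracts the nonnegative solutions of the same mass. The scalar theory uses comparison, $L^1$ contraction, or entropies of nonnegative densities. None of these tools is available for general vector-valued data, whose direction $u/|u|$ may take every value in the sphere.

\medskip\noindent{\bf The setting.} We take $N\ge2$ and $m\ge1$, and write
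\[
\beta=\frac1{N(p-2)+p},\qquad \theta=\frac{p-2}{p-1},\qquad k=\frac{p-2}{p},\qquad p'=\frac p{p-1}=2-\theta .
\]
The mass of a solution is the vector $M=\int u\,dx$.

\noindent$\bullet$ We always assume
\begin{equation}\tag{H1}
p>\frac{2N}{N+1},\qquad p\ne2 .
\end{equation}
The inequality means $\beta>0$, and it is the condition for Barenblatt solutions to exist.

\noindent$\bullet$ To obtain rates we ask that $(1+|x|)^su_0\in L^2$. With $k_-=\max(-k,0)$, the exponent $s$ must satisfy
\begin{equation}\tag{H2}
\Lambda:=s-\frac N2-2k_-s^2>0,\qquad 4k_-s\le1 .
\end{equation}
For $p>2$ this is just $s>N/2$, and $\Lambda$ can be as large as we wish. For $2-\frac2{4N+9}<p<2$, the choice $s=1/(4k_-)$ gives $\Lambda>1$.

\medskip
Let $B_L$ be the scalar Barenblatt solution of mass $L$, and put $\BB_M=B_{|M|}\,M/|M|$, with $\BB_0=0$. Under (H1) we prove that $\BB_M$ is the only fundamental solution of mass $M$ (Theorem \ref{T1}). We also prove that every finite-mass solution converges to it (Theorem \ref{T2}).

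Under (H2), and for $M\neq0$, we find all the rates $t^{-\beta\mu}$ with $\mu<\Lambda$ at which this convergence can take place (Theorem \ref{T3}). The main new exponent is
\begin{equation}\label{gamma}
\gamma=(1+\theta)\lambda,\qquad\text{where }\lambda>0\text{ solves }\ \lambda(\lambda+N-2+\theta)=N-1 .
\end{equation}
If $\Lambda>\gamma$, the part of $u$ orthogonal to $M$ is $O(t^{-\beta\gamma})$ in $L^1$. This rate is attained, and the limit profile is explicit (Corollary \ref{C}). For $p>2$ we have $1<\gamma<2$, and this part is the leading error after recentring. For $p<2$ we have $\gamma<1$, so the system converges more slowly than the scalar rate $t^{-\beta}$.

\medskip\noindent{\bf Outline of the paper by sections.} Sections \ref{S2} and \ref{S3} introduce the self-similar variables, the notion of solution and the known results that we use. Section \ref{S4} shows that $\|u(t)\|_1$ decreases unless the direction of $u$ is locally constant. This norm is scale invariant, hence constant on every scaling limit. That is the key to the uniqueness and convergence theorems of Section \ref{S5}.

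Section \ref{S6} solves the linearized problem. In Section \ref{S7} a weighted energy estimate reduces the nonlinear problem to finitely many moments. It requires no control of the free boundary and no pointwise control of the tails. The rates are obtained in Section \ref{S8}, and Section \ref{S9} lists what remains open.

\medskip\noindent{\bf Some related works.} The closest result we know is due to Kim and Lee \cite{KL}. They prove $L^1$ convergence to $\BB_M$ for $p>2$, when all components are nonnegative and the data have finite entropy and a finite moment of order $p'$. Theorem \ref{T2} removes each of these restrictions. We know of no earlier uniqueness theorem for the fundamental solution, and of no sharp rate, when $m\ge2$.

For nonnegative scalar solutions, convergence in the fast range is proved in \cite{BSS}. Rates were obtained by entropy methods in \cite{DD,Ag,ABC,BCS}, and \cite{BCS} finds optimal rates for a class of radial solutions.

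We borrow several techniques. The rescaling method is that of \cite{KV}, and the flux estimate adapts an argument of \cite{DH}. The spectral computation follows those for the fast diffusion and porous medium equations in \cite{DM,Se}; see \cite{DKM} for the nonlinear theory of the former. Polynomial weights that push back the essential spectrum are used as in \cite{GW}.

\section{Self-similar solutions}\label{S2}

System \eqref{PLS}, the mass and the $L^1$ norm are invariant under the scaling
\[
u_h(x,t)=h^{N\beta}u(h^\beta x,ht),\qquad h>0 .
\]
Put $R(t)=(t/\beta)^\beta$, $y=x/R$, $r=|y|$ and $\omega=y/r$. The Barenblatt solution is
\[
B_L(x,t)=R^{-N}F(y),\qquad F(y)=\big(C_0-k\,r^{p'}\big)_+^{1/\theta},
\]
where $C_0>0$ is fixed by $\int F=L$. The profile satisfies $|\nabla F|^{p-2}\nabla F=-yF$. The set $\Omega=\{F>0\}$ is a ball if $p>2$ and is $\R^N$ if $p<2$.

\subsection{Self-similar variables}
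If $u(x,t)=R^{-N}v(y,\tau)$ with $\tau=\log R$, then
\begin{equation}\label{FP}
v_\tau=\dv\big(A(Dv)+v\otimes y\big),\qquad A(\Xi):=|\Xi|^{p-2}\Xi .
\end{equation}
For $M\ne0$ and $e=M/|M|$, the solution $\BB_M$ becomes the stationary state $Fe$.

\section{Basic theory. Variational setting}\label{S3}

Let $X=\{u\in L^2(\R^N;\R^m):Du\in L^p\}$. Under (H1), $C_c^\infty$ is dense in $X$. The convex functional $\frac1p\int|Du|^p$ generates a semigroup $S_t$ of contractions in $L^2$, see \cite{Br}. For positive times its orbits are locally Lipschitz into $L^2$ and locally bounded in $X$, and
\begin{equation}\label{weak}
\int u_t\cdot\phi+\int A(Du):D\phi=0\qquad\text{for a.e. }t\text{ and all }\phi\in X .
\end{equation}
By the monotonicity of $A$, any function with these properties is an orbit.

\medskip\noindent{\bf Definition.} A \emph{finite-mass solution} is a map $u:(0,\infty)\to L^1\cap L^2$ such that $u(t_2)=S_{t_2-t_1}u(t_1)$ for $t_2>t_1>0$ and $\sup_t\|u(t)\|_1<\infty$. It is a \emph{fundamental solution} if, in addition,
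\[
\lim_{t\to0}\int_{|x|>\rho}|u(x,t)|\,dx=0\qquad\text{for every }\rho>0 .
\]

We use the following two known results.

\medskip\noindent{\bf (R) Regularity} (\cite{DF}, \cite[Chapters VIII and IX]{DiB}). Let $u$ be a weak solution of $u_t-\dv A(Du)=f$ in $\R^N\times(t_1,t_2)$, with $u\in C([t_1,t_2];L^2)$, $Du\in L^p$ and $f\in L^\infty$. Given $t_1'>t_1$, we have $\|u(t)\|_{C^{1,\alpha}(\R^N)}\le K$ for $t_1'\le t\le t_2$. The constants $\alpha>0$ and $K$ depend only on $N,m,p$, the times and the three norms. This is the interior estimate, valid for $p>2N/(N+2)$, applied on unit balls.

\medskip\noindent{\bf (S) The scalar equation} (\cite{KV} for $p>2$, \cite[Section 4]{BSS} for $p<2$). If $m=1$, then $S_t$ contracts $L^1$ distances. Moreover $\|S_t\phi-B_L(t)\|_1\to0$ as $t\to\infty$ for every $0\le\phi\in L^1\cap L^2$ of mass $L$.

\section{The $L^1$ theory}\label{S4}

We start with a Kato inequality and its case of equality.

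\begin{lemma}\label{kato}
Along an orbit with data in $L^1\cap L^2$, the norm $\|u(t)\|_1$ is nonincreasing. If it is constant, then $D(u/|u|)=0$ a.e.\ in $\{u\ne0\}$, and $|u|$ is an orbit of the scalar equation.
\end{lemma}

\begin{proof}
Let $\varrho_\ve=(|u|^2+\ve^2)^{1/2}$, and let $\eta$ be a smooth function with compactly supported gradient. Taking $\phi=\eta u/\varrho_\ve$ in \eqref{weak} gives
\begin{equation}\label{K}
\Big[\int\eta\,(\varrho_\ve-\ve)\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\eta\,\mathcal D_\ve=-\int_{t_1}^{t_2}\!\!\int|Du|^{p-2}\nabla\varrho_\ve\cdot\nabla\eta ,
\end{equation}
where $\mathcal D_\ve=|Du|^{p-2}\big(|Du|^2-|\nabla\varrho_\ve|^2\big)/\varrho_\ve\ge0$. As $\ve\downarrow0$ we have $\varrho_\ve-\ve\uparrow|u|$. The choice $\eta=1$ therefore yields the monotonicity, and shows that $\iint\mathcal D_\ve\to\|u(t_1)\|_1-\|u(t_2)\|_1$.

Suppose this limit is zero. By Fatou's lemma,
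\[
|u|^2\,|D(u/|u|)|^2=|Du|^2-\big|\nabla|u|\big|^2=0\qquad\text{a.e. in }\{u\neq0\}.
\]
On $\{u=0\}$ both $Du$ and $\nabla|u|$ vanish a.e. Letting $\ve\to0$ in \eqref{K} with $\eta\in C_c^\infty$, we obtain the scalar form of \eqref{weak} for $|u|$.
\end{proof}

\begin{lemma}\label{est}
There is $\kappa\in(0,1)$ with the following property. If $u$ is a finite-mass solution with $\|u(t)\|_1\le L$, then its mass is constant, and
\begin{gather}
\|u_h(1)\|_{C^{1,\alpha}}\le C\qquad\text{for all }h>0,\label{smooth}\\
\int_{|x|>2\rho}|u(t)|\le\int_{|x|>\rho}|u(t_1)|+C\,(t^\beta/\rho)^{1-\kappa}\qquad\text{for }t>t_1>0,\ \rho>0 .\label{tail}
\end{gather}
The constants depend only on $N,m,p,L$.
\end{lemma}

\begin{proof}
We use Nash's argument. The Gagliardo--Nirenberg inequality and the $L^1$ bound give
\[
\frac d{dt}\|u\|_2^2=-2\|Du\|_p^p\le-C^{-1}\big(\|u\|_2^2\big)^{1+1/(N\beta)} .
\]
Hence $\|u(t)\|_2^2\le Ct^{-N\beta}$ and $\int_{1/2}^\infty\|Du\|_p^p\,dt\le C$. The same holds for every $u_h$, so (R) gives \eqref{smooth}.

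By (H1) we can choose $0<\sigma<\min(1,p-1)$ with $\kappa:=N(1-\sigma)/p<1$. Put $q=2-\sigma/(p-1)\in(1,2)$. Testing \eqref{weak} with $\varrho_\ve^{q-2}u$, we find
\[
(q-1)\int_1^2\!\!\int\varrho_\ve^{q-2}|Du|^p\le\frac1q\|u(1)\|_q^q\le C .
\]
By H\"older's inequality, after letting $\ve\to0$,
\[
\int_1^2\!\!\int_{|x|<2\rho}|Du|^{p-1}\le C\Big(\int_1^2\!\!\int_{|x|<2\rho}|u|^\sigma\Big)^{1/p}\le C\rho^\kappa .
\]
Apply this to $u_h$ with $h=2^{-i}t$, return to $u$, and sum over $i\ge1$. The result is
\begin{equation}\label{flux}
\frac1\rho\int_0^t\!\!\int_{|x|<2\rho}|Du|^{p-1}\le C\,(t^\beta/\rho)^{1-\kappa}.
\end{equation}
Now \eqref{tail} follows from \eqref{K}, with $\eta=0$ on $\{|x|<\rho\}$ and $\eta=1$ on $\{|x|>2\rho\}$. Testing each component of the system with $1-\eta$ and letting $\rho\to\infty$ gives conservation of mass.
\end{proof}

\begin{remark}
Every finite $\R^m$-valued measure is the initial datum of at least one finite-mass solution. Indeed, for mollified data \eqref{tail} also holds with $t_1=0$. The corresponding solutions are thus precompact in $L^1\cap L^2$ at each positive time. Any limit is an orbit, by the $L^2$ contraction. By \eqref{flux} it takes the datum in the sense of distributions. We do not need this solution to be unique.
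\end{remark}

\section{Uniqueness of the fundamental solution. Asymptotic behaviour}\label{S5}

\begin{lemma}[Rigidity]\label{rigid}
Let $U$ be a finite-mass solution of mass $M$ such that, for all $t,\rho>0$,
\begin{equation}\label{tail0}
\|U(t)\|_1=L,\qquad\int_{|x|>2\rho}|U(t)|\le C\,(t^\beta/\rho)^{1-\kappa}.
\end{equation}
Then $L=|M|$ and $U=\BB_M$.
\end{lemma}

\begin{proof}
We may assume $L>0$. By Lemma \ref{kato}, $W=|U|$ solves the scalar equation. The family $\{W_h(1):h>0\}$ is precompact in $L^1$, by \eqref{smooth} and \eqref{tail0}. Since the scalar semigroup is an $L^1$ contraction, the convergence in (S) is uniform on this family. Therefore
\[
\sup_{t>0}\|W(t)-B_L(t)\|_1=\sup_{h>0}\|W_h(T)-B_L(T)\|_1\longrightarrow0\qquad\text{as }T\to\infty .
\]
So $W=B_L$, and the set $\{U(t)\ne0\}$ is connected. Lemma \ref{kato} now gives $U(t)=B_L(t)\,e(t)$ for a.e.\ $t$, where $e(t)$ is a unit vector. Integrating in $x$, we get $Le(t)=M$.
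\end{proof}

\begin{theorem}\label{T1}
Assume {\rm(H1)}. For each $M\in\R^m$, the only fundamental solution of \eqref{PLS} with mass $M$ is $\BB_M$.
\end{theorem}

\begin{proof}
Let $u$ be such a solution and $L=\lim_{t\to0}\|u(t)\|_1$. Letting $t_1\to0$ in \eqref{tail}, we see that $u$ and all the $u_h$ satisfy the tail bound in \eqref{tail0}. By \eqref{smooth}, the family $u_h(t)$ is then precompact in $L^1\cap L^2$ for each $t>0$.

A diagonal argument and the $L^2$ contraction give a sequence $h\to0$ along which $u_h(t)\to U(t)$ in $L^1\cap L^2$ for all $t>0$. The limit is a finite-mass solution of mass $M$, and $\|U(t)\|_1=\lim\|u(ht)\|_1=L$. By Lemma \ref{rigid}, $L=|M|$.

It follows that $|M|\le\|u(t)\|_1\le L=|M|$ for all $t$. So Lemma \ref{rigid} applies to $u$ itself.
\end{proof}

\begin{theorem}\label{T2}
Assume {\rm(H1)}, and let $u$ be a finite-mass solution of mass $M\in\R^m$. Then, as $t\to\infty$,
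\[
\|u(t)-\BB_M(t)\|_1+t^{N\beta}\|u(t)-\BB_M(t)\|_\infty+t^{(N+1)\beta}\|Du(t)-D\BB_M(t)\|_\infty\longrightarrow0 .
\]
\end{theorem}

\begin{proof}
Apply \eqref{tail} to $u_h$ with $t_1=1/h$. This gives
\[
\int_{|x|>2\rho}|u_h(t)|\le\int_{|x|>h^\beta\rho}|u(1)|+C\,(t^\beta/\rho)^{1-\kappa}.
\]
As before, every sequence $h\to\infty$ has a subsequence along which $u_h(t)$ converges in $L^1\cap L^2$ for all $t>0$. The limit satisfies \eqref{tail0} with $L=\lim_{t\to\infty}\|u(t)\|_1$, so it is $\BB_M$. Thus $u_h(1)\to\BB_M(1)$ in $L^1$. By interpolation with \eqref{smooth}, the convergence also holds in $W^{1,\infty}$. Undoing the scaling gives the result.
\end{proof}

A shift of the initial time does not affect this conclusion.

\section{The linearized system}\label{S6}

From now on $M\ne0$, $e=M/|M|$, and (H1) and (H2) hold. The change $u\mapsto hu(x,h^{p-2}t)$ allows us to take $C_0=1$. Then $\{r\le1\}\subset\Omega$, and
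\[
a:=|\nabla F|^{p-2}=(r^\theta-kr^2)_+ .
\]
If $p<2$, then (H2) implies
\begin{equation}\label{small}
\Lambda\le\frac1{8|k|}-\frac N2,\qquad N|k|<\frac14,\qquad|\theta|<\frac27 .
\end{equation}
We work in the space $H=L^2(w\,dy)$, with norm $\|\cdot\|$, where
\[
w=e^{2\varphi},\qquad\varphi=s\log\max(r,1).
\]
Note that $Fe\in H\subset L^1\cap L^2$. We write $\langle\cdot,\cdot\rangle$ for the unweighted pairing. We denote by $\chi_\rho$ a standard cut-off, equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$. Here $\rho\ge1$, and $\rho$ exceeds the radius of $\Omega$ if $p>2$.

The linearization of \eqref{FP} at $Fe$ is
\begin{equation}\label{lin}
Y_\tau=\dv(\Aa DY+Y\otimes y),\qquad\Aa\Xi=a\big(\Xi+(p-2)(e\cdot\Xi\omega)\,e\otimes\omega\big).
\end{equation}
An \emph{energy solution} is a distributional solution that is weakly continuous in $H$ and for which $\int_\Omega wa|DY|^2$ is locally integrable in time.

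In an orthonormal basis of $\R^m$ containing $e$, the system decouples. Put $c=p-1$ for the component along $e$, and $c=1$ for the others. The adjoint operator, with its sign reversed, acts on each component by
\[
\LL\psi=-\dv\big(a\,(I+(c-1)\,\omega\otimes\omega)\nabla\psi\big)+y\cdot\nabla\psi .
\]
It is symmetric in $L^2(\Omega,\pi\,dy)$ with $\pi=F^{1/c}$, because $c\,a\,\partial_r\pi=-r\pi$.

\subsection{Eigenvalues}

Let $\Upsilon$ be a spherical harmonic of degree $\ell$. A direct computation in $\Omega\setminus\{0\}$ gives
\begin{equation}\label{mono}
\begin{gathered}
\LL(r^d\Upsilon)=\big(\mathsf m(d)\,r^d-\mathsf i(d)\,r^{d-p'}\big)\Upsilon,\\
\mathsf i(d)=c\,d(d+N-2+\theta)-\ell(\ell+N-2),\\
\mathsf m(d)=d+k\big(c\,d(d+N)-\ell(\ell+N-2)\big).
\end{gathered}
\end{equation}
Put $\lambda_{c,0}=0$, and for $\ell\ge1$ let $\lambda_{c,\ell}$ be the positive root of $\mathsf i$. Put $d_c=\infty$ if $p>2$, and $d_c=\frac12\big(\frac1{c|k|}-N\big)$ if $p<2$. The function $\mathsf m$ is increasing on $[0,d_c)$. Hence \eqref{mono} gives the \emph{eigenvalues}
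\begin{equation}\label{spec}
\mathsf m(\lambda_{c,\ell}+np'),\qquad\ell,n=0,1,2,\dots,\qquad\lambda_{c,\ell}+np'<d_c .
\end{equation}
The eigenfunctions are $r^{\lambda_{c,\ell}}\Upsilon$ times a polynomial of degree $n$ in $r^{p'}$. We call $(c,\ell,n)$ a mode. The value $c=1$ occurs only if $m\ge2$.

We enumerate the resulting vector-valued eigenfunctions as $\psi_j$, with eigenvalues $\mu_j$. By the symmetry of $\LL$ we may take them orthonormal for the weights $\pi$. Only finitely many $\mu_j$ lie in any bounded interval. If $p>2$, we extend $\psi_j$ continuously outside $\Omega$ as a homogeneous function of degree $\mu_j$. Then $\LL\psi_j=\mu_j\psi_j$ holds there as well.

Put $\Phi_j=\pi\psi_j$, so that $\langle\Phi_i,\psi_j\rangle=\delta_{ij}$. Since $\Aa D\Phi_j+\Phi_j\otimes y=\pi\Aa D\psi_j$, the function $e^{-\mu_j\tau}\Phi_j$ is an energy solution of \eqref{lin}. To see that its norm and energy are finite, note that $\pi^2/a$ is integrable in $\Omega$ if $p>2$, while $w\le C/\pi$ if $p<2$.

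\begin{lemma}\label{first}
The eigenvalue $0$ corresponds only to constant $\psi_j$. The mode $(p-1,1,0)$ has eigenvalue $1$, and its $\Phi_j$ span the functions $(x_0\cdot\nabla F)e$ with $x_0\in\R^N$. The mode $(1,1,0)$ has eigenvalue $\gamma$, and its $\Phi_j$ span the functions $Fr^\lambda P\omega$ with $P:\R^N\to e^\perp$ linear. All other modes have eigenvalues larger than $\gamma$. Finally, $1<\gamma<2$ if $p>2$, and $0<\gamma<1$ if $p<2$.
\end{lemma}

\begin{proof}
Since $kp'=\theta$, we have $\mathsf m(\lambda_{c,\ell})=(1+c\theta)\lambda_{c,\ell}$, which increases with $\ell$. Also $\lambda_{p-1,1}=1/(p-1)$ and $\lambda_{1,1}=\lambda$. This identifies the two modes.

For $c=\ell=1$ we compute
\[
\mathsf i(1)=\theta,\qquad(1+\theta)^2\,\mathsf i\Big(\frac1{1+\theta}\Big)=-\theta\big(N-1+(N-2)\theta\big).
\]
So $\lambda$ lies strictly between $1$ and $1/(1+\theta)$. This gives the bounds on $\gamma$.

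It remains to bound the other modes from below. The modes $(c,0,1)$ have eigenvalue $p'(1+c\theta+cNk)$.

If $p<2$, this exceeds $(2+|\theta|)(\frac34-|\theta|)>1$ by \eqref{small}. Monotonicity in $\ell$ and $n$ covers the rest.

If $p>2$, it exceeds $(2-\theta)(1+\theta)>2$. The mode $(p-1,1,1)$ has eigenvalue at least $1+p'>2$. The eigenvalue $\mu$ of $(p-1,2,0)$ solves $\frac{\mu(\mu-1)}{p-1}+(N-1)\mu=2N$, so $\mu>2$. Monotonicity again covers the rest.
\end{proof}

We record two more properties. First, if $\mu_j<\Lambda$, then
\begin{equation}\label{growth}
|\psi_j|+r|D\psi_j|\le Cr^d\quad\text{for }r\ge1,\qquad\text{with some }d<s-N/2 .
\end{equation}
For $p>2$ take $d=\mu_j$. For $p<2$ take $d=\lambda_{c,\ell}+np'$, and note that $s-N/2<d_c$ and $\mathsf m(s-N/2)>\Lambda$. In particular $\langle\cdot,\psi_j\rangle$ is continuous on $H$.

Second, for $\phi=\chi_\rho\psi_j$ and $Z\in C^1$,
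\begin{equation}\label{parts}
\int\Aa DZ:D\phi+\langle Z,y\cdot\nabla\phi\rangle=\langle Z,\LL\phi\rangle .
\end{equation}
If $p>2$, it is enough that $Z\in L^2$ and $a^{1/2}DZ\in L^2(\Omega)$.

To prove \eqref{parts}, cut off neighbourhoods of width $\ve$ of the origin and of $\partial\Omega$, and integrate by parts. If $p<2$, then $\lambda_{c,\ell}\ge1$ for $\ell\ge1$, so $D\phi$ is bounded and the error is $O(\ve^{N-1+\theta})$. If $p>2$, then $\lambda_{c,\ell}\ge1-\theta$ for $\ell\ge1$, so $\Aa D\phi$ is bounded. It also vanishes linearly at $\partial\Omega$. Since $N\geq2$, the error is then at most a constant times the $L^2$ norm of $Z$ on the two neighbourhoods. In both cases it tends to zero.

\subsection{A Liouville property}

\begin{lemma}\label{liou}
Let $0<\mu<\Lambda$, and let $Y$ be an energy solution of \eqref{lin} for $\tau\le0$ with $\|Y(\tau)\|\le Ce^{-\mu\tau}$. If $\langle Y(\tau),\psi_j\rangle\equiv0$ whenever $\mu_j\le\mu$, then $Y=0$.
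\end{lemma}

\begin{proof}
(i) \emph{The case $p>2$.} Outside $\overline\Omega$, \eqref{lin} is a transport equation, so $Y(y,\tau)=e^{NT}Y(e^Ty,\tau-T)$ there for all $T>0$. The norm of this part of $Y(\tau)$ is at most $e^{-\Lambda T}\|Y(\tau-T)\|$, which tends to $0$ as $T\to\infty$. So $Y=0$ outside $\Omega$.

We may test \eqref{lin} with $\chi_\rho\psi_j\in W^{1,2}$. By \eqref{parts}, $\langle Y(\tau),\psi_j\rangle$ is a multiple of $e^{-\mu_j\tau}$. If $\mu_j>\mu$, the bound on $Y$ as $\tau\to-\infty$ forces this multiple to vanish. Hence all the moments of $Y$ are zero. The $\psi_j$ span the same space as the functions $r^{\lambda_{c,\ell}+np'}\Upsilon$ in each component. By the Weierstrass theorem this space is dense in $L^2(\Omega)$, so $Y=0$.

\smallskip
(ii) \emph{The case $p<2$: the spectrum.} Now $a$ is bounded below, is locally an $A_2$ weight, and is comparable to $r^2$ at infinity. Hence $C_c^\infty$ is dense in the energy spaces used below. We realize $\LL$ as a self-adjoint operator in $L^2(\pi)$ through its quadratic form. In terms of $g=\pi^{1/2}\psi$, this form is
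\[
\int a\big(|\nabla g|^2+(c-1)g_r^2\big)+\int\Big(\frac{r^2}{4ca}-\frac N2\Big)g^2 .
\]
The potential tends to $\frac1{4c|k|}-\frac N2>\Lambda$ at infinity. So the spectrum below $\Lambda$ is discrete.

Let $f(r)\Upsilon$ be an eigenfunction with eigenvalue $\tilde\mu<\Lambda$. Since $\mathsf m(d_c)>\Lambda$, the equation $\mathsf m(d)=\tilde\mu$ has two roots $d_-<d_c<d_+$. At the origin, the second Frobenius solution has infinite energy if $\ell\ge1$, and has nonzero flux if $\ell=0$. So \eqref{mono} shows that, up to a constant factor,
\[
f=r^{\lambda_{c,\ell}}\,{}_2F_1(\mathsf a,\mathsf b;\mathsf c;kr^{p'}),\qquad
\mathsf a=\frac{\lambda_{c,\ell}-d_+}{p'},\quad\mathsf b=\frac{\lambda_{c,\ell}-d_-}{p'},\quad\mathsf c=\frac{2\lambda_{c,\ell}+N}{p'} .
\]
By the connection formula for the hypergeometric function, the coefficient of $r^{d_+}$ at infinity is a nonzero multiple of $1/(\Gamma(\mathsf b)\Gamma(\mathsf c-\mathsf a))$. It must vanish, because $r^{d_+}$ is not square integrable at infinity for the weight $\pi$. As $\mathsf c-\mathsf a>0$, we get $\mathsf b=-n$ for an integer $n\ge0$. Thus \eqref{spec} lists the whole spectrum below $\Lambda$, with all its eigenfunctions.

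\smallskip
(iii) \emph{The case $p<2$: improving the weight.} Let $\zeta$ be a component of $Y$, and let $s_c=1/(2c|k|)>s$. Consider the weights
\[
w_\rho=e^{2\varphi_\rho}=w\,\min\big(\max(r,1),\rho\big)^{2(s_c-s)} .
\]
Each is comparable to $w$. As $\rho\to\infty$ they increase to a weight comparable to $1/\pi$. Testing with $w_\rho\zeta$ and using Young's inequality, we get for $0<\eta<1$
\[
\frac12\frac d{d\tau}\int w_\rho\zeta^2+\eta c\int w_\rho a|\nabla\zeta|^2+\int\Big(r\varphi_\rho'-\frac N2-\frac{c\,a\,\varphi_\rho'^2}{1-\eta}\Big)w_\rho\zeta^2\le0 .
\]
For $r>1$ the number $r\varphi'_\rho$ equals $s$ or $s_c$, and $a/r^2\to|k|$ at infinity. Fix $\bar\mu\in(\mu,\Lambda)$ and $\eta$ small. The last bracket then exceeds $\bar\mu$ outside a ball that does not depend on $\rho$. On that ball, $\int\zeta^2\le Ce^{-2\mu\tau}$. Integrating from $\tau=-\infty$, we obtain $\int w_\rho\zeta^2\le Ce^{-2\mu\tau}$ and a local-in-time bound for the gradient term, both uniform in $\rho$.

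So $f=\zeta/\pi$ is a variational solution of $f_\tau+\LL f=0$ in $L^2(\pi)$, with norm at most $Ce^{-\mu\tau}$. Since $f(\tau)=e^{-T\LL}f(\tau-T)$ for all $T>0$, its spectral projection on $(\mu,\infty)$ vanishes. Its projection on $[0,\mu]$ vanishes by (ii) and the hypothesis.
\end{proof}

\section{Weighted estimates for the nonlinear system}\label{S7}

Fix $K$ and $\alpha$. We say that $Z=v-Fe$ is \emph{admissible} if $v$ is an orbit written in self-similar variables for $\tau\ge0$, and
\[
Z(0)\in H,\qquad\int Z=0,\qquad\sup_{\tau\ge0}\|Z(\tau)\|_{C^{1,\alpha}}\le K .
\]
The constants in this section are uniform over admissible $Z$. Put
\[
G=A(Dv)-A(e\otimes\nabla F),\qquad Q=G:DZ,\qquad E^2=\int wQ,\qquad\delta=\|DZ\|_\infty .
\]
Then $Z_\tau=\dv(G+Z\otimes y)$. By interpolation, $\delta\le C\|Z\|_2^{\nu_0}$ for some $\nu_0>0$.

\subsection{Pointwise inequalities}

Let $b=(|\nabla F|+|DZ|)^{p-2}$. The standard inequalities $Q\ge C^{-1}b|DZ|^2$ and $|G|\le Cb|DZ|$ hold. We claim that, for some $\nu_1>0$,
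\begin{equation}\label{pt}
\min(a,1)\,|DZ|^2\le CQ,\qquad|G|^2\le\bar a\,Q,\qquad|G-\Aa DZ|\le C\delta^{\nu_1}g\,Q^{1/2},
\end{equation}
where
\[
\bar a=C(a+\delta^{p-2}),\quad g=1\quad\text{if }p>2;\qquad\quad\bar a=2a,\quad g=a\,(rF)^{-1/3}\quad\text{if }p<2 .
\]

Let $p>2$. The first two inequalities follow from $a\le b\le C(a+\delta^{p-2})$. For the third, $|G-\Aa DZ|$ is bounded both by $Cb|DZ|$ and by $C\delta^{\min(1,p-2)}|DZ|$. We take the geometric mean.

Let $p<2$. The first inequality holds because $b$ is bounded below. The second follows from
\[
\big(|P_1|^{p'-2}P_1-|P_0|^{p'-2}P_0\big):(P_1-P_0)\ge\tfrac12|P_0|^{p'-2}|P_1-P_0|^2,
\]
valid for $p'\geq2$, with $P_1=A(Dv)$ and $P_0=A(e\otimes\nabla F)$. For the third, we have
\[
|G-\Aa DZ|\le Ca|DZ|\min\big(1,|DZ|/|\nabla F|\big)\le Ca|DZ|\,(\delta/|\nabla F|)^{(p-1)/3},
\]
and $|\nabla F|^{p-1}=rF$. By \eqref{small}, $g\in L^2_{\rm loc}$. It grows polynomially at infinity.

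\subsection{Energy and moments}

\begin{lemma}\label{energy}
An admissible $Z$ satisfies
\begin{gather}
\frac12\frac d{d\tau}\|Z\|^2=-\int w\,\mathcal Q,\qquad\mathcal Q:=Q+2G:Z\otimes\nabla\varphi+\Big(y\cdot\nabla\varphi-\frac N2\Big)|Z|^2,\label{id}\\
\sup_{[\tau,\tau+1]}\|Z\|^2+\int_\tau^{\tau+1}E^2\le C\|Z(\tau)\|^2 .\label{step}
\end{gather}
For each $\bar\mu<\Lambda$ there are a ball $\mathcal O\Subset\Omega$ and $\ve_0>0$ such that
\begin{equation}\label{gard}
\mathcal Q\ge(\bar\mu-C\,\mathbf 1_{\mathcal O})\,|Z|^2\qquad\text{whenever }\|Z(\tau)\|_2\le\ve_0 .
\end{equation}
\end{lemma}

\begin{proof}
With $w$ replaced by a truncation $\min(w,\rho)$, identity \eqref{id} follows from \eqref{weak}. By \eqref{pt},
\[
2|G||Z||\nabla\varphi|\le\tfrac12Q+2\bar a|\nabla\varphi|^2|Z|^2,
\]
and $\bar a|\nabla\varphi|^2$ is bounded. Gronwall's lemma gives \eqref{step} uniformly in $\rho$. We can then remove the truncation in the integrated identity.

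Similarly, $\mathcal Q\ge\big(y\cdot\nabla\varphi-\frac N2-\bar a|\nabla\varphi|^2\big)|Z|^2$. For $r>1$ the bracket equals $s-\frac N2-s^2\bar a/r^2$. If $p<2$, it tends to $\Lambda$ as $r\to\infty$. If $p>2$ and $\delta$ is small, it is close to $\Lambda$ near $\partial\Omega$ and outside $\Omega$. This proves \eqref{gard}.
\end{proof}

\begin{remark}\label{prop}
If $u_0\in H$, then $S_tu_0\in H$ for all $t>0$. To see this, apply the same Gronwall argument to $S_tu_0-\BB_M(t+\beta)$. For $p<2$ it uses no regularity. For $p>2$, \eqref{smooth} gives $\delta^{p-2}\le Ct^{-(N+1)(p-2)\beta}$ for small $t$, which is integrable. Consequently every solution with datum in $H$ and mass $M$ becomes admissible, for some $K$ and $\alpha$, after a shift of $\tau$.
\end{remark}

For $\mu_j<\Lambda$ define the moments $z_j(\tau)=\langle Z(\tau),\psi_j\rangle$. Those with $\mu_j=0$ vanish, by conservation of mass.

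\begin{lemma}\label{moments}
There is $\nu>0$ such that, whenever $\mu_j<\Lambda$,
\begin{equation}\label{mom}
\int_\tau^{\tau+1}|z_j'+\mu_jz_j|\le C\|Z(\tau)\|^{1+\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Put $I(\phi)=\int G:D\phi+\langle Z,y\cdot\nabla\phi\rangle$. Let $\eta=s-N/2-d>0$, with $d$ as in \eqref{growth}. For $r\ge1$ we have $|G|\le CrQ^{1/2}$. Hence
\[
\big|I\big((1-\chi_\rho)\psi_j\big)\big|\le C\rho^{-\eta}(\|Z\|+E).
\]
Since $G$ is bounded, we can test the equation with $\chi_\rho\psi_j$. Letting $\rho\to\infty$ gives $z_j'=-I(\psi_j)$.

By \eqref{parts} and \eqref{pt}, there is a fixed exponent $\eta'>0$ such that
\[
\big|I(\chi_\rho\psi_j)-\langle Z,\LL(\chi_\rho\psi_j)\rangle\big|\le C\delta^{\nu_1}E\,\|g\,D(\chi_\rho\psi_j)\|_2\le C\delta^{\nu_1}\rho^{\eta'}E .
\]
The function $\LL(\chi_\rho\psi_j)-\mu_j\psi_j$ vanishes for $r<\rho$ and is $O(r^d)$. Altogether,
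\[
|z_j'+\mu_jz_j|\le C\big(\rho^{-\eta}+\delta^{\nu_1}\rho^{\eta'}\big)(\|Z\|+E).
\]
At each time take $\rho$ to be a large multiple of $\delta^{-\nu_1/(\eta+\eta')}$. We conclude by $\delta\le C\|Z\|^{\nu_0}$ and \eqref{step}.
\end{proof}

\subsection{Reduction to finitely many moments}

\begin{lemma}\label{comp}
Let $Z_i$ be admissible, $\tau_i\to\infty$ and $\ve_i>0$. Put $Y_i(\tau)=Z_i(\tau_i+\tau)/\ve_i$. Assume that $\|Y_i(\tau)\|\le Ce^{-\mu\tau}$ on $[-\tau_i,0]$, and that $\|Z_i(\tau_i+\tau)\|_2\to0$ locally uniformly for $\tau\le0$.

Then a subsequence converges to an energy solution $Y$ of \eqref{lin}. The convergence is weak in $H$ for each $\tau\le0$, and strong in $L^2_{\rm loc}(\Omega\times(-\infty,0])$.
\end{lemma}

\begin{proof}
We work on a bounded time interval. Let $G_i$ and $Q_i$ be the quantities associated with $Z_i(\tau_i+\cdot)$, divided by $\ve_i$ and $\ve_i^2$ respectively.

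By \eqref{step}, $\iint wQ_i\le C$. By \eqref{pt}, $|G_i|\le C(1+a)^{1/2}Q_i^{1/2}$, so the $G_i$ are locally uniformly integrable. Thus $\langle Y_i,\phi\rangle$ is equicontinuous for each $\phi\in C_c^\infty$. This gives weak convergence at every time, along a subsequence.

On compact subsets of $\Omega\setminus\{0\}$, the gradients $DY_i$ are bounded in $L^2$. The Aubin--Lions lemma gives strong convergence of $Y_i$ there.

Near the origin we use the inequality $\|f\|_2\le\frac2N\|r\nabla f\|_2$ with a cut-off. For small $\rho$ and $r<2\rho$ we have $r^2\le C\rho\min(a,1)$. Hence
\[
\iint_{r<\rho}|Y_i|^2\le C\rho+C\iint_{\rho<r<2\rho}|Y_i|^2 .
\]
Letting $i\to\infty$ and then $\rho\to0$ excludes concentration at the origin.

Finally, \eqref{pt} shows that $G_i-\Aa DY_i\to0$ in $L^2$ on compact subsets of $\R^N\setminus\{0\}$. So the weak $L^1_{\rm loc}$ limit of $G_i$ equals $\Aa DY$ off the null set $\{0\}\cup\partial\Omega$, and $Y$ solves \eqref{lin}. Its energy is finite by lower semicontinuity, because $b\to a$ locally uniformly in $\Omega\setminus\{0\}$.
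\end{proof}

\begin{proposition}\label{key}
Let $0<\mu<\Lambda$, and write $[f]=\sup_{0\le\tau\le T}e^{\mu\tau}|f(\tau)|$. There are $\ve_0>0$ and $C$, independent of $T$, such that every admissible $Z$ with $\|Z\|_2\le\ve_0$ on $[0,T]$ satisfies
\[
\big[\|Z\|\big]\le C\Big(\|Z(0)\|+\sum_{0<\mu_j\le\mu}[z_j]\Big).
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are $Z_i$ and $T_i$ that violate the inequality with $\ve_0=1/i$ and $C=i$. Let $\tau_i$ be a time where $[\|Z_i\|]$ is attained. By \eqref{step}, $\tau_i\to\infty$.

Put $Y_i=Z_i(\tau_i+\cdot)/\|Z_i(\tau_i)\|$. On $[-\tau_i,0]$ we have
\[
\|Y_i(0)\|=1,\qquad\|Y_i(\tau)\|\le e^{-\mu\tau},\qquad|\langle Y_i(\tau),\psi_j\rangle|\le e^{-\mu\tau}/i\quad\text{if }\mu_j\le\mu .
\]
The limit given by Lemma \ref{comp} is zero, by Lemma \ref{liou}. On the other hand, take $\bar\mu\in(\mu,\Lambda)$. For large $i$, \eqref{id} and \eqref{gard} give
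\[
1\le e^{-2(\bar\mu-\mu)}+C\int_{-1}^0\!\int_{\mathcal O}|Y_i|^2 .
\]
The last term tends to zero, a contradiction.
\end{proof}

For a small enough $\mu=\mu_\circ>0$ the sum is empty. As long as $\|Z\|_2\le\ve_0$, we therefore have
\begin{equation}\label{stab}
\|Z(\tau)\|\le C\|Z(0)\|\,e^{-\mu_\circ\tau}.
\end{equation}
By continuity, \eqref{stab} holds for all $\tau\geq0$ if $\|Z(0)\|$ is small.

\section{Exact rates of convergence}\label{S8}

\begin{theorem}\label{T3}
Assume {\rm(H1)} and {\rm(H2)}. Let $u(t)=S_{t-t_0}u_0$, where $t_0\ge0$ and $u_0\in H$ has mass $M\ne0$. Let $Z=v-Fe$. Then exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] $\|Z(\tau)\|=O(e^{-\mu\tau})$ for every $\mu<\Lambda$.
\item[\rm(b)] There are an eigenvalue $\mu\in(0,\Lambda)$ from the list \eqref{spec} and a nonzero $\Phi\in\operatorname{span}\{\Phi_j:\mu_j=\mu\}$ such that
\[
e^{\mu\tau}Z(\tau)\longrightarrow\Phi\quad\text{in }H .
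\]
In particular $R(t)^\mu\|u(t)-\BB_M(t)\|_1\to\|\Phi\|_1>0$.
\end{itemize}
Conversely, every eigenvalue in $(0,\Lambda)$ occurs in {\rm(b)} for some solution.
\end{theorem}

\begin{proof}
(i) \emph{The exponent.} By Remark \ref{prop} and Theorem \ref{T2}, we may shift $\tau$ so that $Z$ is admissible and $\sup_\tau\|Z\|_2$ is as small as we need. Let $\mu$ be the supremum of all $\tilde\mu$ such that $\|Z\|=O(e^{-\tilde\mu\tau})$. By \eqref{stab}, $\mu>0$. If $\mu\ge\Lambda$ we are in case (a), so assume $\mu<\Lambda$.

Choose $\mu'$ with $\mu<\mu'<\min(\Lambda,(1+\nu)\mu)$ and with no eigenvalue in $(\mu,\mu']$. The right side of \eqref{mom} is $O(e^{-\mu'\tau})$. Hence there are numbers $\bar z_j$ such that
\[
z_j(\tau)=\bar z_j\,e^{-\mu_j\tau}+O(e^{-\mu'\tau})\qquad\text{if }\mu_j\le\mu .
\]
By the definition of $\mu$, we have $\bar z_j=0$ if $\mu_j<\mu$.

If all the $\bar z_j$ were zero, Proposition \ref{key} with exponent $\mu'$ would give $\|Z\|=O(e^{-\mu'\tau})$, which is impossible. So $\mu$ is an eigenvalue, and $\Phi:=\sum_{\mu_j=\mu}\bar z_j\Phi_j\ne0$. Proposition \ref{key} with exponent $\mu$ now gives $\|Z\|\le Ce^{-\mu\tau}$.

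\smallskip
(ii) \emph{The profile.} Let $\tau_i\to\infty$ and $Y_i=e^{\mu\tau_i}Z(\tau_i+\cdot)$. Let $Y$ be a limit given by Lemma \ref{comp}. Then Lemma \ref{liou} applies to $Y-e^{-\mu\tau}\Phi$, so $Y=e^{-\mu\tau}\Phi$. In particular $Y_i(0)\rightharpoonup\Phi$ in $H$. It remains to show that $\limsup\|Y_i(0)\|\le\|\Phi\|$.

Fix $\bar\mu\in(\mu,\Lambda)$ and $T>0$, and put $\mathcal Q_i=e^{2\mu\tau_i}\mathcal Q(\tau_i+\cdot)$. By \eqref{id},
\begin{equation}\label{strong}
\|Y_i(0)\|^2=e^{-2\bar\mu T}\|Y_i(-T)\|^2-2\int_{-T}^0e^{2\bar\mu\tau}\!\int w\,\big(\mathcal Q_i-\bar\mu|Y_i|^2\big).
\end{equation}
Let $\mathcal Q^{\rm lin}$ denote the expression $\mathcal Q$ with $Z$ replaced by $Y$ and $G$ by $\Aa DY$. Multiplying \eqref{lin} by $wY$ and integrating by parts gives $\int w\mathcal Q^{\rm lin}=\mu\|Y\|^2$.

On a compact subset of $\Omega\setminus\{0\}$ we have $Y_i\to Y$, $DY_i\rightharpoonup DY$ and $G_i-\Aa DY_i\to0$, all in $L^2$. So the part of the double integral in \eqref{strong} over that set is lower semicontinuous. Off that set, \eqref{gard} bounds the integrand below by $-C\mathbf 1_{\mathcal O}|Y_i|^2$, which converges in $L^1$. Exhausting $\Omega\setminus\{0\}$ by compact sets, we obtain
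\[
\limsup\|Y_i(0)\|^2\le Ce^{-2(\bar\mu-\mu)T}+2(\bar\mu-\mu)\int_{-T}^0e^{2(\bar\mu-\mu)\tau}\,d\tau\ \|\Phi\|^2 .
\]
Letting $T\to\infty$ completes the proof of (b).

\smallskip
(iii) \emph{Every eigenvalue occurs.} We use a shooting argument. Let $\mu=\mu_{j_0}\in(0,\Lambda)$ and $J=\{j:0<\mu_j<\mu\}$. Choose $\mu'<\mu$ with $(1+\nu)\mu'>\mu$ and with no eigenvalue in $[\mu',\mu)$.

By linear independence there are $\phi_i\in C_c^\infty(\Omega\setminus\{0\})$ with $\langle\phi_i,\psi_j\rangle=\delta_{ij}$ whenever $\mu_i,\mu_j\le\mu$. At time $t_0=\beta$, that is $\tau=0$, take
\[
Z(0)=\ve\Big(\phi_{j_0}+\sum_{j\in J}\xi_j\phi_j\Big),\qquad\xi\in\R^J,\quad|\xi|\le1 .
\]

For small $\ve$ these solutions are admissible, with $K$ and $\alpha$ independent of $\ve$ and $\xi$. Indeed, $\dv A(Du(t_0))$ is uniformly bounded. This is because $\dv(|\nabla F|^{p-2}\nabla F)=-\dv(yF)$ is bounded, and $F$ is smooth with $\nabla F\ne0$ on the supports of the $\phi_i$. Extending $u$ by $u(t_0)$ for $t<t_0$, we can apply (R) on $[t_0-1,t_0+1]$. For later times we use \eqref{smooth}. By \eqref{stab}, $\|Z\|\le C\ve$ for all $\tau\geq0$.

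Suppose that $z_j(T)=0$ for some $T\geq0$ and all $j\in J$. Use the brackets of Proposition \ref{key} with exponent $\mu'$. Since $\mu_j<\mu'$ for $j\in J$, integrating \eqref{mom} backwards from $T$ gives $[z_j]\le C\ve^\nu[\|Z\|]$. The proposition then gives $[\|Z\|]\le C\ve+C\ve^\nu[\|Z\|]$. For small $\ve$ we conclude that
\begin{equation}\label{shoot}
\|Z(\tau)\|\le C\ve e^{-\mu'\tau}\ \text{ on }[0,T],\qquad\text{and}\qquad|\xi|\le C\ve^\nu<1 .
\end{equation}

The map $(\xi,T)\mapsto(z_j(T))_{j\in J}$ is continuous, since $Z(T)$ depends continuously on $(\xi,T)$ in $L^2$ and is bounded in $H$. It equals $\ve\xi$ at $T=0$. By \eqref{shoot} it has no zero with $|\xi|=1$. By the homotopy invariance of the Brouwer degree, it has a zero $\xi_T$ for every $T$. If $J$ is empty, \eqref{shoot} holds for every $T$ directly.

Let $\xi$ be a limit point of $\xi_T$ as $T\to\infty$. The corresponding solution satisfies $\|Z\|\le C\ve e^{-\mu'\tau}$ for all $\tau$. Then \eqref{mom} gives
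\[
|e^{\mu\tau}z_{j_0}(\tau)-\ve|\le C\ve^{1+\nu}\le\ve/2 .
\]
So the exponent of this solution, as defined in (i), lies in $[\mu',\mu]$. It is an eigenvalue, hence it equals $\mu$.
\end{proof}

\begin{corollary}\label{C}
In the setting of Theorem \ref{T3}, let $m\ge2$ and $\Lambda>\gamma$. Then there are a point $x_0\in\R^N$, with $x_0=0$ if $p<2$, and a linear map $P:\R^N\to e^\perp$ such that
\[
u(x+x_0,t)=B_{|M|}(x,t)\Big(e+R^{-\gamma}\Big(\frac{|x|}R\Big)^{\lambda}P\frac x{|x|}\Big)+o(R^{-\gamma})\qquad\text{in }L^1(\R^N).
\]
Here $R=(t/\beta)^\beta$, and $\lambda,\gamma$ are given by \eqref{gamma}. There are solutions with $P\ne0$.
\end{corollary}

\begin{proof}
If $p<2$, then $\gamma$ is the least positive eigenvalue, by Lemma \ref{first}. Theorem \ref{T3} gives the expansion.

If $p>2$, the least positive eigenvalue is $1$. Hence $e^\tau Z\to-(x_0\cdot\nabla F)e$ in $L^1$ for some $x_0$, possibly zero. For the solution $u(x+x_0,t)$, the difference from $Fe$ is
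\[
Z(y+e^{-\tau}x_0,\tau)+\big(F(y+e^{-\tau}x_0)-F(y)\big)e .
\]
This is $o(e^{-\tau})$ in $L^1$. So the eigenvalue $1$ is excluded when we apply Theorem \ref{T3} to the translated solution, and the next eigenvalue is $\gamma$.

The last assertion is the converse part of Theorem \ref{T3} with $\mu=\gamma$.
\end{proof}

When $P\ne0$, the part of $u$ orthogonal to $e$ has $L^1$ norm of exact order $t^{-\beta\gamma}$. No translation of $\BB_M$ in space or time can therefore improve the rate.

\section{Comments, extensions and open problems}\label{S9}

\begin{itemize}
\item The exponent $\gamma$ does not come from a symmetry. Perturbations along $e$ diffuse radially with coefficient $(p-1)a$, while those orthogonal to $e$ do so with coefficient $a$. The first mode with $\ell=1$ is a translation in the former case, but not in the latter. For $N=2$ and $p=3$ we get $\gamma=\frac38(\sqrt{17}-1)$.

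\item For $p>2$ and compactly supported data in $L^2$, every $s$ is allowed. The convergence is then either faster than any power of $t$, or exactly at one of the rates given by \eqref{spec}.

\item For $p<2$, Theorems \ref{T1} and \ref{T2} cover the whole range (H1), but our rates do not. Condition (H2) requires $p>2-\frac2{4N+1}$, and Corollary \ref{C} applies at least for $p>2-\frac2{4N+9}$. The sharp rates for smaller $p$ remain open.

\item If $M=0$, Theorem \ref{T2} says that $\|u(t)\|_1\to0$. We have not determined the rate or the profile in that case.
\end{itemize}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K92, 35K40, 35A08, 35B40, 35C06.

\medskip
\noindent{\bf Keywords:} $p$-Laplacian system, fundamental solution, Barenblatt profile, asymptotic behaviour, anomalous exponent.

\end{document}
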